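\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\title{Strong non-locality is typical of multi-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky and Constantin asked for a classification of $n$-qubit pure states by the highest degree of non-locality which they attain under local observables. Almost every state is known to be logically non-local. The top degree, strong non-locality, is known to be confined to a null set for $n\le 3$.

We show that this changes at four qubits.
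(1) For arbitrary $n$-qubit pure states we give a necessary condition and a sufficient condition for strong non-locality, which differ only in using closed or open subsets of the Bloch sphere.
(2) For every $n\geq4$, the strongly non-local states have non-empty interior, and \emph{a Haar-random state is strongly non-local with probability at least $1-e^{-\kappa 2^n}$}, where $\kappa>0$ is an absolute constant.
(3) All but a vanishing proportion of the balanced states with functional dependencies are strongly non-local.
Only finitely many single-qubit projective measurements on one copy of the state are used.
\end{abstract}

\section{Introduction}

Let $n$ parties each hold one qubit of a pure state, and give each of them a finite set of projective observables. An assignment of outcomes to all these observables is \emph{consistent} if, for every choice of one observable per party, the assigned joint outcome has non-zero probability. Above ordinary Bell non-locality, the hierarchy of Abramsky and Brandenburger \cite{AB} has two degrees:
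\begin{itemize}
\item The model is \emph{logically non-local} if some possible joint outcome extends to no consistent assignment, as in Hardy's argument \cite{Hardy}.
\item The model is \emph{strongly non-local} if there is no consistent assignment at all, as in the GHZ argument.
\end{itemize}
A state has one of these properties if some choice of observables gives a model with that property. (For us the second property implies the first.)

Abramsky and Constantin \cite{AC} posed the problem of classifying states by their highest degree. They showed that entangled permutation-symmetric states on more than two qubits are logically non-local, and they analysed a family of states defined by Boolean functions. With Ying \cite{ACY}, they went on to prove that every state is logically non-local unless it is a product of one-qubit states and maximally entangled pairs. What remains is the top of the hierarchy:
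\begin{center}
\fbox{Which states are strongly non-local, and how common are they?}
\end{center}

No two-qubit state is strongly non-local \cite{BMT}. A strongly non-local three-qubit state must lie in the GHZ class and be a sum of two product vectors of equal norm \cite{Min}. Such states form a null set, within which infinite families of paradoxes have been found \cite{Min,dSJY}. For more qubits, the examples we know of in the literature belong to special families, such as graph states \cite{SASA,GTHB} and the states of \cite{AC,Tang}. Renner et al.\ \cite{Renner} recently proved strong non-locality for broad classes of bipartite states of local dimension at least three, and for many copies of any entangled pure state. Their arguments need measurements on systems larger than a qubit.

A parameter count suggests that the qubit examples should always form a null set. Each observable supplies one complex parameter, each impossible event costs one complex equation, and a minimal unsatisfiable set of clauses has more clauses than variables \cite{AL}. We shall see that this count is misleading.

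Write $\PP$ for the Bloch sphere, that is, the set of non-zero vectors of $\CC^2$ up to scalars, and $x^\perp$ for the antipode of $x$. A state $\psi$ determines the multilinear form
\[ f(a_1,\ldots,a_n)\;:=\;\ip{\psi}{a_1\otimes\cdots\otimes a_n}. \]
Let $A_1,\ldots,A_n\subseteq\PP$ be sets such that $f$ has no zero on $A_1\times\cdots\times A_n$. We call $(A_i)$
\begin{itemize}
\item a \emph{global section} if each $A_i$ contains exactly one point of every antipodal pair;
\item a \emph{closed section} if each $A_i$ is closed and $A_i\cup A_i^\perp=\PP$;
\item an \emph{open section} if each $A_i$ is open and $A_i\cup A_i^\perp$ is dense in $\PP$.
\end{itemize}
A global section is a consistent assignment to all observables at once. By the compactness theorem for propositional logic, \emph{$\psi$ is strongly non-local, with finitely many observables, if and only if it has no global section}. The sets in a global section need not even be measurable. Our first result shows that, apart from a boundary case, their existence is decided by topologically regular ones.

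\begin{theorem}\label{criterion}
Let $\psi$ be an $n$-qubit pure state.
\begin{enumerate}
\item[(a)] If $\psi$ has a closed section, then it has a neighbourhood in which no state is strongly non-local.
\item[(b)] If $\psi$ has no open section, then it has a neighbourhood in which every state is strongly non-local.
\end{enumerate}
\end{theorem}

Part (a) is elementary, and the substance is in (b). It leads to our main result.

\begin{theorem}\label{typical}
There is a constant $\kappa>0$ such that the following holds for every $n\geq4$. The set of strongly non-local $n$-qubit states has non-empty interior, and the Haar measure $\mu_n$ of its complement satisfies
\[ 2^{-n2^n}\;\leq\;\mu_n\;\leq\;e^{-\kappa2^n}. \]
\end{theorem}

The threshold $n=4$ is sharp, since $\mu_n=1$ for $n\leq3$ by \cite{BMT,Min}. The lower bound shows that the exponent is optimal up to a factor $O(n)$.

The paper is organized as follows:
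\begin{itemize}
\item In Section~2, we find a contradiction which costs only one \emph{real} equation. The two real parameters of an observable can then be used to exclude both of its outcomes, and this is where the count above fails.
\item In Section~3, we prove Theorem~\ref{criterion}.
\item In Section~4, we apply it to the four-qubit cluster state and deduce Theorem~\ref{typical}.
\item In Section~5, we show by a separate argument that most of the functionally dependent states of \cite{AC} are strongly non-local.
\end{itemize}

\section{Steering maps}

Fix distinct sites $i,j$ and vectors $c=(c_l)_{l\neq i,j}$ at the other sites. Write $f(x,y,c)$ for the value of $f$ with $x$ at site $i$ and $y$ at site $j$. Inner products are linear in the second argument. The \emph{steering maps} $T_{ji}^c$ and $T_{ij}^c$ on $\CC^2$ are defined by
\begin{equation}\label{steer}
\ip{T^c_{ji}x}{y}\;=\;f(x,y,c)\;=\;\ip{T^c_{ij}y}{x}.
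\end{equation}
They are antilinear, and depend antilinearly on each $c_l$. They are invertible exactly when the determinant $\Delta_{ij}(c)$ of the bilinear form $f(\cdot,\cdot,c)$ is non-zero. In that case, for points of $\PP$,
\begin{equation}\label{contra}
T_{ji}^cx=y\iff f(x,y^\perp,c)=0\iff T_{ij}^c\,y^\perp=x^\perp .
\end{equation}
This gives the kind of inference used in Hardy's argument: if $(A_l)$ is a global section and $T_{ji}^c$ is invertible, then
\begin{equation}\label{infer}
c_l\in A_l\ \text{ for all } l\neq i,j\quad\Longrightarrow\quad T_{ji}^c(A_i)\subseteq A_j .
\end{equation}

Call $\psi$ \emph{genuinely entangled} if it is not a product across any bipartition of the sites. The non-vanishing of $\Delta_{ij}$ in the next lemma is a form of a lemma of Popescu and Rohrlich \cite{PR,GG}.

\begin{lemma}\label{generic}
Let $\psi$ be genuinely entangled, with $n\geq3$. Then $f$ is an irreducible polynomial, and no $\Delta_{ij}$ vanishes identically. For $c$ in a dense open set, $T_{ji}^c$ is invertible, and the map $c_l\mapsto T_{ji}^c$ obtained by varying any one parameter is injective. We call such $c$ \emph{generic}.
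\end{lemma}

\begin{proof}
The factors of a multilinear form are multilinear forms on disjoint sets of sites, so $f$ is irreducible. If $\Delta_{ij}$ vanished identically, then over the field of rational functions in $c$ the form $f$ would be a linear form in $x$ times a linear form in $y$. By Gauss's lemma, $f$ would be reducible.

If $c_l\mapsto T^c_{ji}$ has a non-zero vector in its kernel, then the bilinear form at the sites $i,l$ is degenerate whatever vector is placed at site $j$. Since $\Delta_{il}\not\equiv0$, this confines $c$ to a proper algebraic subset.
\end{proof}

Steering around a triangle of sites, $1\to2\to3\to1$, gives an \emph{antilinear} map which sends $A_1$ into itself. Such maps obey the following constraint.

\begin{lemma}\label{trace}
Let $A\subseteq\PP$ contain exactly one point of each antipodal pair. If $T$ is an invertible antilinear map with $T(A)\subseteq A$, then $\tr(T^2)\neq0$.
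\end{lemma}

\begin{proof}
Suppose that the linear map $T^2$ is traceless. Then $T^2=(\alpha+\ii\beta)\cdot\sigma$, where $\alpha,\beta\in\mathbb{R}^3$ and $\sigma$ is the vector of Pauli matrices. Take an antipodal pair whose Bloch vectors are orthogonal to both $\alpha$ and $\beta$, and let $a$ be its member in $A$. Then $\ip{a}{T^2a}=0$, so $a^\perp=T^2a\in A$, a contradiction.
\end{proof}

If $Tx=N\bar x$ for a matrix $N$, then
\begin{equation}\label{herm}
\tr(T^2)\;=\;\tr(N\bar N)\;=\;|N_{00}|^2+|N_{11}|^2+2\,\mathrm{Re}\,(N_{01}\overline{N_{10}}).
\end{equation}
This is a Hermitian form in $N$, and in particular it is real. When $T$ depends on an outcome $z$ at another site, Lemma~\ref{trace} can therefore exclude a whole circle of values of $z$.

\begin{lemma}\label{circles}
Let $T(z)$ be antilinear maps on $\CC^2$, depending antilinearly and injectively on $z\in\CC^2$, and not all singular. There are invertible linear maps $R_1,R_2,S$ such that the zero sets in $\PP$ of the Hermitian forms
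\[ h_r(z)\;:=\;\tr\big((R_r\,T(z)\,S)^2\big),\qquad r=1,2, \]
are circles $\gamma_1,\gamma_2$ on which $T(z)$ is invertible, and $\gamma_1$ crosses $\gamma_2^\perp$ transversally.
\end{lemma}

\begin{proof}
The matrices of the maps $T(z)$ form a two-dimensional space. Multiply it by the inverse of one of its elements, so that it is spanned by $I$ and a non-scalar matrix, and put the latter in Jordan form. Thus, after composing on both sides with invertible linear maps, we may assume that the matrix of $T(z)$ is
\[ \begin{pmatrix}u&0\\0&v\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}u&v\\0&u\end{pmatrix}, \]
where $(u,v)$ are antilinear coordinates for $z$. Given $\zeta\in\CC$ and $0<\rho<|\zeta|$, take respectively
\[ R=\begin{pmatrix}\sqrt{|\zeta|^2-\rho^2}&-\bar\zeta\\1&1\end{pmatrix}\qquad\text{or}\qquad R=\begin{pmatrix}0&-\rho^2/2\\1&-\zeta\end{pmatrix}. \]
In both cases $R$ is invertible, and (\ref{herm}) gives
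\[ \tr\big((R\,T(z))^2\big)\;=\;|v-\zeta u|^2-\rho^2|u|^2 . \]
Hence every circle in a sufficiently small neighbourhood of a point with $uv\neq0$ occurs as a zero set. Choose $z_0$ such that $z_0$ and $z_0^\perp$ are both points of this kind, and let $\gamma_1$ and $\gamma_2^\perp$ be two small circles crossing transversally at $z_0$.
\end{proof}

\section{States without open sections}

We now prove Theorem~\ref{criterion}. For part (a), evaluate $|f|$ on unit vectors. It has a positive minimum on the compact product of the sets of a closed section. The same sets therefore form a closed section for every nearby state. Selecting from each of them one point of every antipodal pair gives a global section.

For part (b), suppose that $\psi^k\to\psi$, where each $\psi^k$ has a global section $(A_i^k)$. We must show that $\psi$ has an open section. We use induction on $n$.

\subsection{Passing to the limit}

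After passing to a subsequence, the closure of $A_i^k$ converges in the Hausdorff metric to a closed set $C_i$, for each $i$. Thus $C_i$ is the set of limits of sequences $a^k\in A_i^k$, and $C_i\cup C_i^\perp=\PP$. Put
\[ \Omega_i:=\operatorname{int}C_i,\qquad D_i:=\PP\setminus C_i^\perp . \]
The set $\Omega_i$ is non-empty, since two nowhere dense sets cannot cover $\PP$. The set $D_i$ is open and disjoint from $D_i^\perp=\PP\setminus C_i$.

Suppose that $\psi=\phi\otimes\phi'$. On the sites of $\phi'$, choose a product vector $b$ with $b_l\in\Omega_l$ and $\ip{b}{\phi'}\neq0$. Approximate it by product vectors $b^k$ with $b_l^k\in A_l^k$. The partial inner products $\ip{b^k}{\psi^k}$ inherit global sections, and converge to a non-zero multiple of $\phi$. By induction $\phi$ has an open section. So does $\phi'$, and together these give one for $\psi$.

Suppose next that $\psi$ is a \emph{generalized GHZ state}, so that $\psi=\alpha\ket{0\cdots0}+\beta\ket{1\cdots1}$ with $|\alpha|\geq|\beta|$ in suitable local bases. Then the hemispheres $\{(1,z):|z|<1\}$ form an open section. This covers all states with $n\le2$.

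For the rest of this section, we can therefore assume that \emph{$n\geq3$, and that $\psi$ is genuinely entangled and is not a generalized GHZ state}.

Let $\Gamma$ be the group of transformations of $\PP$ induced by invertible linear or antilinear maps. Its identity component is $PGL_2(\CC)$. For $g\in\Gamma$, define $g^*\in\Gamma$ by
\[ gx=y\iff g^*y^\perp=x^\perp. \]
Let $\Sigma_i\subseteq\Gamma$ be the set of limits of sequences $g_k\in\Gamma$ such that $g_k(A_i^k)\subseteq A_i^k$ for all large $k$. This is a closed semigroup containing the identity. It is closed under $*$, because the complement of $A_i^k$ is $(A_i^k)^\perp$. Each $g\in\Sigma_i$ maps $C_i$ into itself. Since $g^*$ does too, $g$ also maps $D_i$ into itself.

A \emph{step} from $i$ to $j$ is an invertible steering map $T^c_{ji}$ of $\psi$ with all $c_l\in\Omega_l$. By Lemma~\ref{generic}, there are steps between any two sites. A \emph{path} is a composite of consecutive steps, possibly empty, and a \emph{loop} is a path from a site to itself. By (\ref{contra}), if $w$ is a path from $i$ to $j$, then $w^*$ is a path from $j$ to $i$. Approximating each parameter by points of $A_l^k$ and applying (\ref{infer}) to $\psi^k$, we obtain:
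\begin{itemize}
\item Every path from $i$ to $j$ maps $C_i$ into $C_j$. Applying this to the reverse path shows that it also maps $D_i$ into $D_j$.
\item Every loop at $i$ belongs to $\Sigma_i$.
\end{itemize}

\subsection{The limit sets are proper}

We shall use some standard facts from algebraic geometry (see \cite{Hum} for those on groups). The image of an irreducible complex variety under a morphism has irreducible closure, and this closure is the same in the Zariski and usual topologies. A non-empty Zariski-closed subsemigroup of an algebraic group is a subgroup. A proper connected algebraic subgroup of $PGL_2(\CC)$ is solvable, and so fixes a point of $\PP$.

\begin{proposition}\label{proper}
No $C_i$ is the whole of $\PP$.
\end{proposition}

\begin{proof}
Suppose that one is. Steps are bijections, so $C_l=\Omega_l=\PP$ for every $l$, and every invertible steering map is a step.

\emph{Choice of a pair of sites.} Say that $j\neq1$ is \emph{locked} if there are points $p$ at site $1$ and $q$ at site $j$ such that
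\[ f(p,q^\perp,c)=f(p^\perp,q,c)=0\quad\text{for all }c. \]
In that case $B_jZ_j\psi=\psi$ for some traceless $\pm1$-valued observables $B_j$ at site $1$ and $Z_j$ at site $j$. If $j$ and $l$ are both locked, then $[B_j,B_l]Z_jZ_l\psi=0$. The commutator of two such observables is invertible unless they agree up to sign, so $B_j=\pm B_l$. If all $j\neq1$ were locked, $\psi$ would thus be a generalized GHZ state. Fix a site $j\neq1$ which is not locked.

\emph{The semigroup $\Sigma_1$ contains $PGL_2(\CC)$.} Let $W\subseteq PGL_2(\CC)$ be the set of loops $T_{1j}^cT_{j1}^{c'}$. It has more than one element, by Lemma~\ref{generic}. Fix $w\in W$ with $c=c'$. By (\ref{steer}), $w$ is represented by a positive definite matrix.

The matrix of $T_{1j}^cT_{j1}^{c'}$ is polynomial in $(\bar c,c')$. Hence the closure $W_r$ of the set of $r$-fold products from $W$ is an irreducible subvariety of $PGL_2(\CC)$, and $W_r\subseteq\Sigma_1$. Both $wW_r$ and $W_rw$ lie in $W_{r+1}$. The dimensions of the $W_r$ therefore stabilize, and for large $r$ we have
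\[ wW_r\;=\;W_{r+1}\;=\;W_rw. \]
It follows that $H:=W_rw^{-r}$ is independent of $r$ for large $r$, is normalized by $w$, and contains $Ww^{-1}$. Since $W_rW_r\subseteq W_{2r}$, we have $HH\subseteq H$. So $H$ is a non-trivial connected algebraic subgroup.

Suppose that $H$ is proper. Then it has one or two fixed points in $\PP$, and $w$ permutes them. Such a point $p$ is fixed by $w^2$, and hence by $w$, since $w$ is positive. As $W\subseteq Hw$, every element of $W$ fixes $p$. In other words,
\[ T_{j1}^{c'}\,p\;=\;(T_{1j}^c)^{-1}p \]
whenever both maps are invertible. This point $q$ is therefore independent of $c$ and $c'$. By (\ref{contra}), $f(p,q^\perp,c)=f(p^\perp,q,c)=0$ for a dense set of $c$, and so for all $c$. Then $j$ is locked, contrary to its choice. Thus $H=PGL_2(\CC)$, and $\Sigma_1\supseteq W_r=PGL_2(\CC)$.

\emph{The contradiction.} Take a loop $T_{13}^{c''}T_{32}^{c'}T_{21}^{c}$ with generic parameters, and let $T(z)$ be the result of replacing $c_3$ by a variable $z$. Lemma~\ref{circles} applies to this family, and the maps $R_1,R_2,S$ which it provides lie in $\Sigma_1$. They are therefore limits of invertible linear maps $R_1^k,R_2^k,S^k$ sending $A_1^k$ into itself. Define $T^k(z)$ in the same way as $T(z)$, using $\psi^k$ and approximating each fixed parameter by points of the relevant $A_l^k$.

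The Hermitian forms
\[ h_r^k(z):=\tr\big((R_r^k\,T^k(z)\,S^k)^2\big) \]
converge to $h_r$. For large $k$, their zero sets are circles close to $\gamma_r$, on which $T^k(z)$ is invertible. A transversal crossing of circles survives small perturbations. So for large $k$ there is a point $z$ with
\[ h_1^k(z)\;=\;0\;=\;h_2^k(z^\perp). \]
If $z\in A_3^k$, then $R_1^kT^k(z)S^k$ maps $A_1^k$ into itself by (\ref{infer}), contradicting Lemma~\ref{trace}. If $z^\perp\in A_3^k$, the same applies to $R_2^kT^k(z^\perp)S^k$. One of these two cases must occur.
\end{proof}

\subsection{Loops do not reverse every open set}

The next lemma is in the spirit of the theory of control sets for semigroup actions \cite{SMT}, although we need no results from that theory.

\begin{lemma}\label{wander}
Let $G=G^\perp$ be a non-empty open subset of $\PP$ disjoint from $D_i$. There is a non-empty open $V\subseteq G$ such that no loop at $i$ sends a point of $V$ into $V^\perp$.
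\end{lemma}

\begin{proof}
Suppose that there is no such $V$. We establish three claims.

\emph{(i) If $g_m\in\Sigma_i$, $x_m\to x\in G$ and $g_mx_m\to y\in G$, then $(g_m)$ has a subsequence which converges in $\Gamma$.}

Otherwise, the singular value decomposition gives a subsequence and points $p,q$ such that $g_m\to p$ locally uniformly off $q$, and $g_m^{-1}\to q$ locally uniformly off $p$. Now $g_m$ maps $D_i$ into itself, and $g_m^{-1}$ maps $D_i^\perp=\PP\setminus C_i$ into itself. These open sets are non-empty by Proposition~\ref{proper}, so $p\in\overline{D_i}$ and $q\in\overline{D_i^\perp}$. Neither point lies in $G$. But $x\neq q$ forces $y=p$, a contradiction.

\emph{(ii) For each $x\in G$ there is $g_x\in\Sigma_i$ with $g_xx=x^\perp$.}

Applying our supposition to shrinking neighbourhoods of $x$ gives loops $g_m$ and points $x_m\to x$ with $g_mx_m\to x^\perp$. By (i), we can take $g_x$ to be a subsequential limit of the $g_m$.

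\emph{(iii) If $w\in\Sigma_i$ sends some $x\in G$ to some $y\in G$, then $w^{-1}\in\Sigma_i$.}

The element $h:=g_{x^\perp}w^*g_y$ of $\Sigma_i$ acts by $y\mapsto y^\perp\mapsto x^\perp\mapsto x$, so $hw$ fixes $x$. By (i), the closure of the set of positive powers of $hw$ is compact. A compact subsemigroup of a topological group is a subgroup. Hence $(hw)^{-1}\in\Sigma_i$, and $w^{-1}=(hw)^{-1}h\in\Sigma_i$.

Now apply our supposition to a non-empty open $V\subseteq G$ which is disjoint from $V^\perp$. We obtain a non-empty loop $w$ sending a point of $G$ into $G$. This is an open condition on the parameters, so we may assume that the first step $T^c_{ji}$ of $w$ has generic $c$. Choose a site $l\neq i,j$, and let $w_z$ be obtained from $w$ by replacing $c_l$ by $z$ in this step. For $z$ near $c_l$ this is still a loop, so $w^{-1}w_z\in\Sigma_i$ by (iii).

The linear maps $w^{-1}w_z$ depend linearly and injectively on $z$, and equal $I$ at $z=c_l$. As $z$ ranges over $\CC^2$, they fill the algebra spanned by $I$ and some non-scalar matrix $E$. Modulo scalars, the invertible elements of this algebra form a connected group. The semigroup $\Sigma_i$ contains a neighbourhood of the identity in this group, and hence the whole group. The group acts transitively on the complement in $\PP$ of the one or two eigenvectors of $E$. Since $C_i$ is closed, invariant, and has interior, we get $C_i=\PP$. This contradicts Proposition~\ref{proper}.
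\end{proof}

\subsection{Construction of the open section}

\begin{proof}[Proof of Theorem~\ref{criterion}(b)]
Consider the tuples $(O_i)$ of open sets such that
\begin{itemize}
\item $D_i\subseteq O_i$ and $O_i\cap O_i^\perp=\emptyset$ for each $i$;
\item every step from $i$ to $j$ maps $O_i$ into $O_j$.
\end{itemize}
The tuple $(D_i)$ is one of them, and the conditions pass to unions of chains. By Zorn's lemma there is a maximal one, $(O_i)$. We show that it is an open section.

Suppose that $O_i\cup O_i^\perp$ is not dense. Let $G$ be the complement of its closure, and take $V\subseteq G$ as in Lemma~\ref{wander}. For each $j$, let $V_j$ be the union of the images of $V$ under all paths from $i$ to $j$. The sets $O_j\cup V_j$ are open and are respected by steps. They contain no antipodal pair, for the following reasons. If $wv=(w'v')^\perp$ for paths $w,w'$ and points $v,v'\in V$, then the loop $w'^*w$ sends $v$ to $v'^\perp$, contrary to the choice of $V$. If $wv=o^\perp$ with $o\in O_j$, then $v^\perp=w^*o\in O_i$, contrary to $v\in G$. Since $V\subseteq V_i$, we have contradicted maximality.

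It remains to show that $f$ has no zero on $\prod_iO_i$. Each $O_i$ is open and disjoint from $D_i^\perp=\PP\setminus C_i$, so $O_i\subseteq\Omega_i$. Suppose that $f(a)=0$ with all $a_i\in O_i$. The polynomial $\Delta_{12}$ is non-zero and does not involve $a_1$, so it is not a multiple of $f$. Its zeros are therefore nowhere dense in the irreducible hypersurface $f=0$. After moving $a$ slightly within this hypersurface, $T_{21}^{(a_3,\ldots,a_n)}$ is a step. By (\ref{contra}) it sends $a_1$ to $a_2^\perp$. Then $O_2$ contains both $a_2$ and $a_2^\perp$, which is impossible.
\end{proof}

\section{Cluster states and random states}

\subsection{The four-partite case}

The four-qubit cluster state is
\[ \chi\;:=\;\tfrac12\big(\ket{0000}+\ket{0011}+\ket{1100}-\ket{1111}\big). \]
It is known to be strongly non-local \cite{SASA}. We show that this property survives every sufficiently small change of the state vector.

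\begin{theorem}\label{cluster}
Every four-qubit pure state in some neighbourhood of $\chi$ is strongly non-local.
\end{theorem}

\begin{proof}
By Theorem~\ref{criterion}, it suffices to show that $\chi$ has no open section. Use the coordinates $a_i=(1,z_i)$, in which the antipode is $z\mapsto-1/\bar z$. Then
\[ 2f\;=\;1+u+v-uv,\qquad u:=z_1z_2,\quad v:=z_3z_4 . \]
Suppose that $(O_i)$ is an open section. The antipode preserves arguments modulo $\pi$, so the arguments of the finite non-zero points of $O_i$ form a dense open subset of $\mathbb{R}/\pi\mathbb{Z}$. We can therefore choose finite non-zero $z_1\in O_1$ and $z_2\in O_2$ for which $u$ is purely imaginary. The solution $v=(u+1)/(u-1)$ of $f=0$ then has $|v|=1$ and $v\neq1$.

For each $i$, the closed sets $\overline{O_i}$ and $\overline{O_i}^{\,\perp}$ cover the unit circle, on which the antipode is $z\mapsto-z$. Since the circle is connected, it contains a point $t$ with both $\pm t\in\overline{O_3}$. One of the points $\pm v/t$ lies in $\overline{O_4}$. Hence there are $z_3\in O_3$ and $z_4\in O_4$ with $v':=z_3z_4$ arbitrarily close to $v$. The point
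\[ z_1'\;:=\;\frac{v'+1}{(v'-1)\,z_2} \]
is then close to $z_1$, and so lies in $O_1$. But $f$ vanishes at $(z_1',z_2,z_3,z_4)$.
\end{proof}

\subsection{The $n$-partite case for $n\geq 4$}

Let $\mathcal{U}\subseteq\CC^{16}$ consist of the non-zero multiples of the interior points of the set of strongly non-local four-qubit states. This is an open cone, invariant under local unitaries, and it contains $\chi$. If $\psi$ has a global section $(A_i)$ and $b=b_5\otimes\cdots\otimes b_n$ with $b_l\in A_l$, then $(A_1,\ldots,A_4)$ is a global section for the conditional vector $\ip{b}{\psi}$. Hence
\begin{equation}\label{avoid}
\ip{b}{\psi}\notin\mathcal{U}.
\end{equation}
We shall show that a random state is very unlikely to satisfy all of these constraints. An estimate of a similar kind, for one-qubit conditional states and for a different purpose, appears in \cite[Lemma~9]{LSZ}.

\begin{proof}[Proof of Theorem~\ref{typical}]
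Put $m=n-4$.

\emph{Interior.} Consider the states whose $2^m$ conditional vectors in the $Z$-basis of the last $m$ qubits all lie in $\mathcal{U}$. They form an open set containing $\chi\otimes\ket{+}^{\otimes m}$, and they are strongly non-local by (\ref{avoid}). In particular, $\mu_n<1$ for every $n\geq4$.

\emph{Upper bound.} Let $m\geq1$. We may take $\psi$ to be a standard complex Gaussian vector, since its normalization is Haar distributed. Let $\delta>0$ be the standard Gaussian measure of $\mathcal{U}$, and put
\[ L:=\lceil48\pi m/\delta\rceil,\qquad s:=\sin\frac{\pi}{2L}\leq\frac{\delta}{96m},\qquad e_r:=\Big(\cos\frac{\pi r}{2L},\ \sin\frac{\pi r}{2L}\Big). \]
As points of $\PP$, the $e_r$ are indexed by $r$ modulo $2L$, and $e_{r+L}=e_r^\perp$.

Suppose that $\psi$ has a global section. Each $A_l$ contains some but not all of the $e_r$, so there is $r_l$ with $e_{r_l}\in A_l$ and $e_{r_l+1}\notin A_l$. Thus $A_l$ contains $e_{r_l}$ and $e_{r_l+1+L}$, whose inner product has modulus $s$. Choosing one of these two vectors at each site $l>4$ gives $2^m$ product vectors $b$, all of which satisfy (\ref{avoid}).

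Now fix $(r_l)_{l>4}$ in advance. The corresponding $2^m$ conditional vectors together form a centred complex Gaussian vector in $\CC^{2^n}$. Its covariance is the tensor product of the identity on $\CC^{16}$ with $m$ Gram matrices, each having eigenvalues $1\pm s$. So its eigenvalues lie between $\lambda_-:=(1-s)^m$ and $\lambda_+:=(1+s)^m$. Its density is therefore at most $(\lambda_+/\lambda_-)^{2^n}$ times the density of a Gaussian vector with covariance $\lambda_+I$. For the latter, the $2^m$ blocks are independent, and each lies in the cone $\mathcal{U}$ with probability $\delta$.

Using $(1+s)/(1-s)\leq e^{3s}$ for $0\leq s\leq\frac12$, the probability that all the blocks avoid $\mathcal{U}$ is at most
\[ \Big(\frac{1+s}{1-s}\Big)^{m2^n}(1-\delta)^{2^m}\;\leq\;\exp\big((48ms-\delta)2^m\big)\;\leq\;\exp(-\delta2^{m-1}). \]
Summing over the choices of $(r_l)$ gives
\[ \mu_n\;\leq\;(2L)^m\exp(-\delta2^{n-5}). \]
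Since $(2L)^m=e^{O(n\log n)}$, we have $\mu_n\leq\exp(-\delta2^{n-6})$ for large $n$. As $\mu_n<1$ for each of the finitely many remaining $n\geq4$, one constant $\kappa>0$ serves for all $n\geq4$.

\emph{Lower bound.} Let $\psi$ be a unit vector with coefficients $\psi_x$, and suppose that $|\psi_{0\cdots0}|^2>1-2^{-n}$. By the Cauchy--Schwarz inequality,
\[ \sum_{x\neq0\cdots0}|\psi_x|\;<\;\sqrt{(2^n-1)2^{-n}}\;<\;|\psi_{0\cdots0}|. \]
So the hemispheres $\{(1,z):|z|\leq1\}$ form a closed section. For a Haar-random unit vector in $\CC^d$, a given coordinate has squared modulus greater than $1-t$ with probability $t^{d-1}$. Hence $\mu_n\geq(2^{-n})^{2^n-1}\geq2^{-n2^n}$.
\end{proof}

\section{Functionally dependent states}

For a Boolean function $F:\{0,1\}^n\to\{0,1\}$, Abramsky and Constantin consider the $(n+1)$-qubit state
\[ \Psi_F\;:=\;2^{-n/2}\sum_{q\in\{0,1\}^n}\ket{q}\ket{F(q)}. \]
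They prove strong non-locality when $F$ is the sum of two variables and a function of the others. These functions are a vanishing proportion of the total, and the question is left open in \cite{AC} for all other non-linear $F$. We answer it for most of them. As in \cite{AC,Tang}, we exclude the outcomes of the all-$Z$ measurement one at a time.

\begin{theorem}
For all but a proportion $4^n\exp(-2^{-21}n^2)$ of the $n$-ary Boolean functions $F$, the state $\Psi_F$ is strongly non-local with the observables $Y$ and $Z$ at each site.
\end{theorem}

\begin{proof}
The bound is trivial for $n<128$, so let $n\geq128$. Choose $F$ uniformly at random. Fix one of the $4^n$ assignments to the observables at the first $n$ sites, and let $q\in\{0,1\}^n$ be its $Z$-outcomes. A consistent extension must assign $F(q)$ to $Z$ at the last site.

Call a set $I\subseteq\{1,\ldots,n\}$ \emph{neutral} if flipping the bits of $q$ in $I$ does not change the value of $F$. Suppose that $Y$ is measured at the sites in $J\subseteq\{1,\ldots,n\}$, and $Z$ at all other sites. Up to a non-zero factor, the assigned outcome has amplitude
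\begin{equation}\label{amp}
\sum_{I\subseteq J,\ I\text{ neutral}}\ \ \prod_{j\in I}(\epsilon_j\ii),
\end{equation}
where the sign $\epsilon_j=\pm1$ depends only on the assignment at site $j$.

Condition on the values of $F$ at $q$ and at its $n$ neighbours. There is then a set $K$ of at least $n/4$ sites with a common sign $\epsilon$, whose singletons are either all neutral or all non-neutral. Let $J\subseteq K$ have four elements. The sum (\ref{amp}) vanishes in the following situations:
\begin{itemize}
\item The singletons are neutral, and the neutral subsets of $J$ of size at least two are exactly one prescribed pair and the four triples. The sum is $1+4\epsilon\ii-1-4\epsilon\ii$.
\item The singletons are not neutral, and the only neutral subset of $J$ of size at least two is one prescribed pair. The sum is $1-1$.
\end{itemize}
The relevant pattern concerns eleven subsets of $J$, and so has probability $2^{-11}$. These events are independent for sets $J$ which pairwise share at most one site.

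By Bertrand's postulate there is a prime $\ell$ with $n/32<\ell<n/16$, and $\ell\geq5$. Place four disjoint copies of $\mathbb{Z}/\ell$ in $K$, indexed by $t=0,1,2,3$. For $a,b\in\mathbb{Z}/\ell$, form $J$ by taking $a+bt$ from the $t$-th copy. These $\ell^2$ sets pairwise share at most one site. The assignment thus has a consistent extension with probability at most
\[ (1-2^{-11})^{\ell^2}\;\leq\;\exp(-2^{-21}n^2). \]
Summing over the $4^n$ assignments completes the proof.
\end{proof}

\section{Final Remarks}

Together with \cite{ACY} and \cite{Min}, Theorem~\ref{typical} describes the highest degree of non-locality of a random state. For two or three qubits it is almost surely logical. For $n\geq4$, the logical and strong degrees both have positive probability, and the probability of the former decays doubly exponentially in $n$. A strongly non-local model has no local component \cite{AB}. It also wins with certainty the game of producing outcomes in its own support, which no classical strategy does. So a typical state of many qubits is a resource for pseudo-telepathy.

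The simplest sections consist of hemispheres, and these underlie the impossibility proofs of \cite{BMT,Min}. Up to local unitaries, the states with an open section of hemispheres are the Lee--Yang tensors of radius one studied in \cite{WBGL}. For a permutation-symmetric state, the Grace--Walsh--Szeg\H{o} theorem (see \cite{BB}) says that $f$ has no zero on $A^n$, for a closed hemisphere $A$, provided that $f(x,\ldots,x)$ has no zero on $A$. The zeros of $f(x,\ldots,x)$ are the antipodes of the Majorana points. So a symmetric state whose Majorana points lie in an open hemisphere is not strongly non-local, and for such states the conclusion of \cite{AC} cannot be strengthened.

Two questions remain open. First, Theorem~\ref{criterion} is not a complete classification, since it does not decide the states which have an open section but no closed one. Both behaviours occur among them: the GHZ state is strongly non-local, and the Bell state is not. Second, our proof of Theorem~\ref{criterion}(b) uses compactness. The witnessing observables depend on the state, and we obtain no explicit bound on their number, on the size of the neighbourhood in Theorem~\ref{cluster}, or on $\kappa$. It would be interesting to have an explicit construction, as \cite{ACY} provides for logical non-locality.

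\end{document}
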